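\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Col}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Not}{Notation}
\newtheorem{Rem}{Remark}

\newcommand{\YF}{\mathbb{YF}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\labelenumi}{\arabic{enumi})}

\title{Ergodicity of the Martin boundary of differential graphs\\
of Young--Fibonacci type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section{Introduction}

This paper strengthens the theorem of \cite{BE,E}, by which all measures in
the Martin boundary of the Young--Fibonacci graph are ergodic. We prove
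ergodicity for a large class of differential graphs and show that the growth
condition defining this class is sharp. For the Young--Fibonacci graph
itself we obtain rates of convergence.

The Young--Fibonacci graph $\YF$ of Stanley \cite{St} and Fomin \cite{Fo}
consists of the finite words in $1$ and $2$, graded by digit sum. Its edges
are determined by two rules:
\begin{enumerate}
\item the word $1c$ covers only $c$;
\item the word $2c$ covers exactly the words that cover $c$.
\end{enumerate}
If the digit $1$ comes in $r$ colours, the same rules give the
$r$-differential graph $Z(r)$. In an arbitrary differential graph, call a
vertex \emph{irregular} if its lower covers follow neither rule
(Definition~\ref{def:reg}). Let $s(n)$ be the largest number of irregular
vertices on a path from the root to level $n$. Thus $s\equiv0$ for $Z(r)$.
Wagner's construction \cite[Proposition~6.1]{St} continues an arbitrary
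finite initial segment by the two rules, so it leaves only finitely many
irregular vertices. More generally, $s(n)=o(n)$ whenever the rules are
followed outside a set of levels of density zero. Local departures from the
rules already give uncountably many differential graphs \cite{Le}.

Goodman and Kerov \cite{GK} showed that the Martin boundary of $\YF$ is made
up of
\begin{enumerate}
\item the Plancherel measure;
\item the measures $\mu_{w,\beta}$, where $w$ is an infinite word with
sparse twos and $\beta\in(0,1]$ (see Section~\ref{sec:end}).
\end{enumerate}
They conjectured that all these measures are ergodic. Gnedin and Kerov
\cite{GnK} settled the Plancherel case. The remaining cases are due to
Bochkov and Evtushevsky \cite{BE} and Evtushevsky \cite{E}, who later
extended the theorem to all $Z(r)$ \cite{Er}. This extension is the most
general earlier result in this direction that we know. The proofs in
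\cite{BE,E,Er} rest on explicit path counts and on the list of boundary
measures, and their limit theorems are stated without a rate. We prove the
following.
\begin{enumerate}
\item \emph{If an $r$-differential graph has $s(n)=o(n)$, then every measure
in its Martin boundary is ergodic} (Theorem~\ref{t:erg}).
\item \emph{The condition is sharp.} For $r\ge16$ and any nondecreasing
$f\ge0$ that is not $o(n)$, some $r$-differential graph with $s\le f$ has a
non-ergodic measure in its Martin boundary (Theorem~\ref{t:sharp}).
\item \emph{If there are finitely many irregular vertices, the Martin kernel
at level $n$ has variance $O(1/n)$, uniformly over the boundary, and for
$r=1$ it has Gaussian tails} (Corollary~\ref{c:rate}). The order $1/n$ is
attained on $\YF$. The exceptional probabilities in both key theorems of
\cite{E} are exponentially small (Corollary~\ref{c:YF}).
\end{enumerate}
The condition in 1) is not necessary for an individual graph: the Young
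graph violates it, yet its Martin boundary is ergodic \cite{VK}. We do not
know whether 2) holds for $r<16$.

The key statements are Theorems~\ref{t:one} and~\ref{t:two}. They are
martingale estimates that need neither a general formula for path counts nor
a description of the boundary. Part 1) of Theorem~\ref{t:two} does not use
Sections~\ref{sec:skel} and~\ref{sec:one}, and it gives a short new proof of
the results on ergodicity in \cite{GnK,BE,E,Er}. The passage from
concentration to ergodicity is Vershik's ergodic method, as in \cite{VK,E}.

\section{Preparation for the proof}

\begin{Not}
Let $\Gamma=\bigsqcup_{n\ge0}\Gamma_n$ be a graded graph with finite levels
and a unique minimal vertex $\varepsilon\in\Gamma_0$. Then $|v|$ is the rank
of $v$, and $v^+$, $v^-$ are its sets of upper and lower covers. We write
$d(u,v)$ for the number of upward paths from $u$ to $v$, and put
\[
d(v)=d(\varepsilon,v),\qquad K(u,v)=\frac{d(u,v)}{d(v)},\qquad
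(k)_j=k(k-1)\cdots(k-j+1).
\]
\end{Not}

\begin{Def}[\cite{St}]
The graph $\Gamma$ is \emph{$r$-differential} if $|v^+|=|v^-|+r$ for all
$v$, and $|u^+\cap v^+|=|u^-\cap v^-|\le1$ for all $u\ne v$.
\end{Def}

From now on $\Gamma$ is $r$-differential. The operators
$(Uf)(v)=\sum_{u\in v^-}f(u)$ and $(Df)(v)=\sum_{w\in v^+}f(w)$ are adjoint,
and $DU-UD=rI$. Hence
\begin{equation}\label{eq:comm}
DU^m=U^mD+rmU^{m-1}.
\end{equation}
In particular $\sum_{w\in v^+}d(w)=r(|v|+1)d(v)$. So we have downward and
upward transition probabilities
\[
q(v,u)=\frac{d(u)}{d(v)}\quad(u\in v^-),\qquad
p(v,w)=\frac{d(w)}{r(|v|+1)d(v)}\quad(w\in v^+).
\]
The chain with probabilities $p$ is the \emph{Plancherel growth}. Its
transition matrix is denoted by $P$.

\begin{Not}
Let $\PP^v$ be the uniform measure on paths from $\varepsilon$ to $v$, and
let $X_n$ be the vertex of a path at level $n$. The law of $X_n$ under
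$\PP^v$ is $M_n^v(u)=d(u)K(u,v)$. Read downwards, $(X_n)$ is the Markov
chain with probabilities $q$.
\end{Not}

\begin{Def}
A probability measure $\mu$ on infinite paths from $\varepsilon$ is
\emph{central} if, given $X_n=v$, the initial segment has law $\PP^v$. It is
\emph{ergodic} if it is not a nontrivial convex combination of two different
central measures. The \emph{Martin boundary} consists of the limits, on
cylinder sets, of sequences $\PP^{v_i}$ with $|v_i|\to\infty$. These limits
are central. We put $\varphi_\mu(u)=\mu(X_{|u|}=u)/d(u)$.
\end{Def}

\begin{Def}
Let $j\ge1$, and let $a$ be a function on $\Gamma_j$ with $Da=0$ and
$|a|\le d$. Then
\[
\chi(v)=\sum_{u\in\Gamma_j}a(u)K(u,v)=\frac{(U^{|v|-j}a)(v)}{d(v)},
\qquad |v|\ge j,
\]
is called a \emph{character of degree $j$}. Clearly $|\chi|\le1$.
\end{Def}

These functions play the role that the Okada characters play in \cite{GK}.

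\begin{Prop}\label{p:char}
Let $\chi$ be a character of degree $j$. Then:
\begin{enumerate}
\item $\sum_u q(v,u)\chi(u)=\chi(v)$ for $|v|>j$;
\item $\sum_w p(v,w)\chi(w)=\bigl(1-\frac j{|v|+1}\bigr)\chi(v)$ for
$|v|\ge j$, and the left side is $0$ for $|v|=j-1$.
\end{enumerate}
Moreover, on levels $\ge|u|$ the function $K(u,\cdot)$ is a linear
combination of $1$ and characters of degree at most $|u|$.
\end{Prop}

\begin{proof}
Item 1) is the definition of $U$, and 2) is \eqref{eq:comm} applied to $a$.
Since $U$ and $D$ are adjoint,
$\mathbb R^{\Gamma_k}=\ker D\oplus U\mathbb R^{\Gamma_{k-1}}$. By induction,
$\delta_u=\sum_{j=0}^{|u|}U^{|u|-j}a_j$ with $Da_j=0$. Apply $U^{|v|-|u|}$
and divide by $d(v)$.
\end{proof}

Thus $\chi(X_n)$ is a reverse martingale under $\PP^v$ and under every
central measure $\mu$. We denote its mean under $\mu$ by $\mu(\chi)$. The
numbers $\mu(\chi)$ determine $\mu$, because
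$\varphi_\mu(u)=\E_\mu K(u,X_n)$ for $n\ge|u|$.

\begin{Def}\label{def:reg}
A vertex $v\ne\varepsilon$ is \emph{simple} if $|v^-|=1$. It is the
\emph{reflection} of $c$ if $|v^-|\ge2$ and $v^-=c^+$; such a $c$ is unique.
Simple vertices, reflections and the root are \emph{regular}. All other
vertices are \emph{irregular}. We write $s(n)$ for the maximal number of
irregular vertices on a path from $\varepsilon$ to $\Gamma_n$.
\end{Def}

The function $s$ is nondecreasing, and a chain of vertices of rank at most
$n$ contains at most $s(n)$ irregular vertices.

\begin{Prop}\label{p:refl}
Let $v$ be the reflection of $c$, and let $g=|c|+1=|v|-1$. Then
$d(v)=rg\,d(c)$ and
\begin{align}
\chi(v)&=\Bigl(1-\frac jg\Bigr)\chi(c)&&(\deg\chi=j\le|c|),\label{eq:chi}\\
M_k^v&=\Bigl(1-\frac kg\Bigr)M_k^c+\frac kg\,M_{k-1}^cP&&(1\le k\le g).
\label{eq:mix}
\end{align}
For $k=g$ the first term in \eqref{eq:mix} is omitted.
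\end{Prop}

\begin{proof}
Since $v^-=c^+$, we have $(Uf)(v)=(Df)(c)$ for every $f$. Hence
$d(v)=rg\,d(c)$ and $q(v,\cdot)=p(c,\cdot)$, and \eqref{eq:chi} follows from
Proposition~\ref{p:char}. For $u\in\Gamma_k$, formula \eqref{eq:comm} gives
\[
d(u,v)=(DU^{g-k}\delta_u)(c)=r(g-k)\,d(u,c)+\sum_{u'\in u^-}d(u',c).
\]
Multiplying by $d(u)/(rg\,d(c))$ gives \eqref{eq:mix}.
\end{proof}

\section{Skeletons}\label{sec:skel}

Skeletons take the place of the words that label the vertices of $\YF$. In
this section and the next, $\chi$ is a fixed character of degree $j$. The
constants $C$ and those implied by $O(\cdot)$ depend only on $j$.

\begin{Def}
The \emph{skeleton} of a vertex $x$ is the random descending chain
$x=x_0,x_1,\dots$ with the following steps.
\begin{itemize}
\item From the reflection $x_t$ of a vertex $c$ it goes to $c$. This is a
\emph{long} step, and its weight is $1-j/g$, where $g=|x_t|-1$.
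\item From a simple or irregular vertex $x_t$ it goes to $u\in x_t^-$ with
probability $q(x_t,u)$. This is a \emph{short} step, and its weight is $1$.
\end{itemize}
The \emph{weight} $\lambda_t$ is the product of the weights of the first $t$
steps.
\end{Def}

We use weights only while the skeleton is at rank at least $2j$. There
$0<\lambda_t\le1$, and $\lambda_t\chi(x_t)$ is a martingale by
Proposition~\ref{p:char} and \eqref{eq:chi}. Only the steps from irregular
vertices are random.

\begin{Lemma}\label{l:weight}
Let a piece of a skeleton lead from rank $n$ to rank $k\ge2j$ and contain at
most $e$ short steps, where $e\ge1$. Then its weight is
$(k/n)^{j/2}\exp(O(e/k))$.
\end{Lemma}

\begin{proof}
For a long step, $\log(1-j/g)=\frac j2\log\frac{g-1}{g+1}+O(g^{-2})$. For a
short step from rank $i$, we have $0=\frac j2\log\frac{i-1}i+O(1/k)$. Add
these equalities.
\end{proof}

\begin{Def}
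We \emph{run} two skeletons by moving a token along each. If the tokens are
at the same regular vertex, they make a \emph{joint} step. Otherwise the
token of larger rank (the first one in a tie) makes a \emph{solo} step. The
distance in the undirected graph $\Gamma$ is denoted by $\rho$.
\end{Def}

\begin{Lemma}\label{l:short}
Let $|x|,|y|\le n$. When any two skeletons of $x$ and $y$ are run, there are
at most $\rho(x,y)+4s(n)$ solo short steps.
\end{Lemma}

\begin{proof}
Let $x'\ne y'$ and $|x'|\ge|y'|$. Among the shortest paths from $x'$ to
$y'$, take one with the least sum of ranks. It has no up step followed by a
down step, because two lower covers of a vertex have a common lower cover.
So it goes first down and then up, and its first step leads down, to some
$u\in(x')^-$.

If $x'$ is simple, its skeleton step therefore decreases the distance to
$y'$ by $1$. If $x'$ is the reflection of $c$, then $c$ is adjacent to $u$,
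so the step does not increase the distance. Joint steps keep the distance
zero. A step from an irregular vertex increases it by at most $1$, and there
are at most $2s(n)$ such steps. Hence there are at most $\rho(x,y)+2s(n)$
solo steps from simple vertices.
\end{proof}

\begin{Lemma}\label{l:couple}
Let $x,y$ be two distinct vertices, or one and the same irregular vertex.
Put
\[
n=\max(|x|,|y|),\qquad e=\rho(x,y)+s(n)+2j+1,
\]
and let $h$ be an integer with $e\le h\le n/2$. Run independent skeletons of
$x$ and $y$. Stop as soon as a step brings the tokens to the same vertex
(they \emph{meet}) or leaves both at rank at most $h$. Let $\ell_1,\ell_2$
be the weights at this moment. Then, with a constant $C_1=C_1(j)\ge2$:
\begin{enumerate}
\item if the tokens meet, $|\ell_1-\ell_2|\le C_1e/\sqrt{hn}$, and for
$j\ge2$ also $|\ell_1-\ell_2|\le C_1e/n$;
\item if they do not meet, $\ell_1,\ell_2\le C_1(h/n)^{j/2}$;
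\item if they fail to meet with positive probability, then
$|\chi(x)|,|\chi(y)|\le C_1(h/n)^{j/2}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Both starting ranks exceed $n-e\ge n/2\ge h$. A token moves only from ranks
above $h$, so the final ranks satisfy $k_i\ge h-1\ge\max(2j,e/2)$. All steps
are solo, so at most $4e$ of them are short by Lemma~\ref{l:short}. By
Lemma~\ref{l:weight},
\[
\ell_i=(k_i/n)^{j/2}\exp(O(e/k_i)),\qquad e/k_i\le2 .
\]
If the tokens meet at rank $k$, then $|\ell_1-\ell_2|\le C(k/n)^{j/2}e/k$,
which gives 1). Otherwise $k_i\le h$, which gives 2).

In case 3), some skeleton $\sigma$ of $x$ makes at most $4e$ short steps from
ranks above $h$. Run any other skeleton $\sigma'$ of $x$ against $\sigma$,
until both tokens are at rank at most $h$. Then $\sigma'$ makes at most $4e$
joint short steps and at most $4s(n)$ solo short steps. By
Lemma~\ref{l:weight}, every skeleton of $x$ thus has weight at most
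$C(h/n)^{j/2}$ when it first reaches rank at most $h$. The martingale
property gives the same bound for $|\chi(x)|$. The same argument applies
to~$y$.
\end{proof}

\begin{Col}\label{c:lip}
Let $|x|,|y|\ge j$, and let $n,e$ be as in Lemma~\ref{l:couple}. Then
\begin{equation}\label{eq:lip}
\max\bigl(|\chi(x)|,|\chi(y)|\bigr)\cdot|\chi(x)-\chi(y)|\le Ce/n .
\end{equation}
If $j\ge2$, then $|\chi(x)-\chi(y)|\le Ce/n$.
\end{Col}

\begin{proof}
We may assume $x\ne y$. If $x',y'$ are the final positions in
Lemma~\ref{l:couple}, optional stopping gives
\begin{equation}\label{eq:stop}
\chi(x)-\chi(y)=\E\bigl[\ell_1\chi(x')-\ell_2\chi(y')\bigr].
\end{equation}
Let $\theta$ be the maximum in \eqref{eq:lip}, and put
$h=\lfloor n\theta^2/(2C_1^2)\rfloor\le n/2$. If $h<e$, then
$\theta^2\le2C_1^2e/n$, and \eqref{eq:lip} follows. If $h\ge e$, then
$\theta>C_1\sqrt{h/n}$, so by item 3) the tokens always meet. Item 1) and
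\eqref{eq:stop} then give
$|\chi(x)-\chi(y)|\le C_1e/\sqrt{hn}\le Ce/(n\theta)$.

For $j\ge2$ the claim is trivial if $e>n/2$. Otherwise take $h=e$ and use
\eqref{eq:stop} with items 1) and 2).
\end{proof}

\section{Proof of the first key theorem}\label{sec:one}

\begin{theorem}\label{t:one}
Let $s(n)=o(n)$. Then, for every character $\chi$,
\[
\lim_{n\to\infty}\ \sup_{|v|\ge n}\ \E^v\bigl|\chi(X_n)-\chi(v)\bigr|=0 .
\]
\end{theorem}

Iterating \eqref{eq:mix} will express $X_n$ as the result of a descent along
a skeleton followed by Plancherel growth. This is a finite version of the
description of $\mu_{w,\beta}$ in \cite[Proposition~4.5]{GK}. The next two
lemmas control the two stages. In both we assume $s(n)=o(n)$.

\begin{Lemma}\label{l:growth}
Let $Z_k=x,Z_{k+1},\dots$ be the Plancherel growth from a vertex $x$ of rank
$k$. Then
\[
\delta_n:=\sup_{x:\ j\le k\le n}\
\E\Bigl|\chi(Z_n)-\frac{(k)_j}{(n)_j}\chi(x)\Bigr|
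\xrightarrow{n\to\infty}0 .
\]
\end{Lemma}

\begin{proof}
By Proposition~\ref{p:char}, $Y_i=\frac{(i)_j}{(n)_j}\chi(Z_i)$ is a
martingale for $k\le i\le n$, and $|Y_i|\le i/n$. Fix $\gamma\in(0,1)$ and
put $k'=\max(k,\lceil\gamma n\rceil)$. Then $|Y_{k'}-Y_k|\le2\gamma+2/n$.

Put $b=s(n)+1$, and let $k'\le i<i'\le\min(n,i+b)$. We have
$\rho(Z_i,Z_{i'})\le b$ and $0\le((i')_j-(i)_j)/(n)_j\le jb/n$. So
\eqref{eq:lip} gives
\[
\bigl(|Y_i|+|Y_{i'}|\bigr)\,|Y_{i'}-Y_i|\le\frac{Cb}{\gamma n}.
\]
For all real $y,y'$,
\[
\tfrac13(y'-y)^4\le y'^4-y^4-4y^3(y'-y)\le3(|y|+|y'|)^2(y'-y)^2 .
\]
Cut $[k',n]$ into at most $n/b+1$ intervals of length at most $b$. Apply the
left inequality to the whole interval and the right one to each piece. The
linear terms have mean zero, so
\[
\E(Y_n-Y_{k'})^4\le3\,\E\bigl(Y_n^4-Y_{k'}^4\bigr)
\le9\Bigl(\frac nb+1\Bigr)\Bigl(\frac{Cb}{\gamma n}\Bigr)^2 .
\]
The right side tends to $0$, since $b=o(n)$. Hence
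$\limsup\delta_n\le2\gamma$, and $\gamma$ is arbitrary.
\end{proof}

\begin{Not}
Put $B(x)=\sum_uq(x,u)(\chi(u)-\chi(x))^2$. For $m>2j$ put
\[
F_m(z)=\E\sum_{t:\ x_t\text{ irregular},\ |x_t|>m}\lambda_t^2B(x_t),
\]
where $(x_t)$ is the skeleton of $z$.
\end{Not}

\begin{Lemma}\label{l:skelvar}
We have $\sup_zF_m(z)\to0$ as $m\to\infty$.
\end{Lemma}

\begin{proof}
Put $\eta=\sup_{n>m}2C_1\sqrt{(s(n)+2j+1)/n}$. This tends to $0$ as
$m\to\infty$, and we take $m$ so large that $\eta\le1$. We prove
$F_m(z)\le\eta$ by induction on $|z|$. If $|z|\le m$, then $F_m(z)=0$. If
$|z|>m$ and $z$ is regular, then $F_m(z)\le F_m(z')$ for the next vertex
$z'$ of its skeleton.

Let $z$ be irregular and $|z|>m$. Apply Lemma~\ref{l:couple} with $x=y=z$
and $h=e$. Both tokens move, so their final positions $x',y'$ lie below $z$.
Put $\Delta=\ell_1\chi(x')-\ell_2\chi(y')$. If the tokens meet, then
$|\Delta|\le|\ell_1-\ell_2|\le\eta$. If not, then
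$|\Delta|\le\ell_1+\ell_2\le\eta\le1$. In both cases also
$|\Delta|\le2-\ell_1-\ell_2$. Hence
\[
\E\Delta^2\le\eta\,\E(2-\ell_1-\ell_2).
\]
The variable $\Delta$ is the final value of a martingale that starts at $0$.
A step of either token, from an irregular vertex $x$ reached with weight
$\lambda$, contributes $\lambda^2B(x)$ to its conditional variance. By the
Markov property and the induction hypothesis,
\begin{align*}
2F_m(z)&\le\E\Delta^2+\E\bigl[\ell_1^2F_m(x')+\ell_2^2F_m(y')\bigr]\\
&\le\eta\,\E(2-\ell_1-\ell_2)+\eta\,\E(\ell_1+\ell_2)=2\eta .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:one}]
Let $|v|\ge n$ and $m=\lfloor\sqrt n\rfloor\ge3j$. Along the skeleton
$(x_t)$ of $v$ we run a counter $k_t$, starting from $k_0=n$. A short step
leaves the counter unchanged. At a long step with $g=|x_t|-1$ the counter
decreases by $1$ with probability $k_t/g$, using independent randomness. We
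stop at the first time $T$ at which $k_T=|x_T|$ or $k_T=m$. Before that time
$|x_t|>k_t>m$, so $k_t/g\le1$, and the inequality $k_t\le|x_t|$ is
preserved.

At a short step $M_k^x=\sum_uq(x,u)M_k^u$, and at a long step we have
\eqref{eq:mix}. Therefore
\[
M_n^v=\E\bigl[M_{k_T}^{x_T}P^{\,n-k_T}\bigr].
\]
In other words, $X_n$ can be sampled by drawing a vertex $y$ from
$M_{k_T}^{x_T}$ and running the Plancherel growth from $y$. Either $y=x_T$
or $k_T=m$. Put $N_t=\frac{(k_t)_j}{(n)_j}\chi(x_t)$, so that
$N_0=\chi(v)$. Lemma~\ref{l:growth} gives
\begin{equation}\label{eq:split}
\E^v|\chi(X_n)-\chi(v)|\le\delta_n+\frac{2m}n+\E|N_T-N_0| .
\end{equation}

At a long step from the counter value $k$, the new value $k'$ satisfies
\begin{equation}\label{eq:count}
\E\,(k')_i=(k)_i\Bigl(1-\frac ig\Bigr)\qquad(i\ge1).
\end{equation}
Taking $i=j$ and using \eqref{eq:chi}, we see that $N_t$ is a martingale. We
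bound the sum of its conditional variances.

At a long step the two possible values of $N_{t+1}$ differ by at most $j/n$.
So the conditional variance is at most $(j/n)^2$ times the probability that
the counter decreases. It decreases at most $n$ times. Hence the long steps
contribute at most $j^2/n$ in total.

Steps from simple vertices contribute nothing. A step from an irregular
vertex contributes $((k_t)_j/(n)_j)^2B(x_t)$. Apply \eqref{eq:count} with
$i=2j$, together with $0\le1-2j/g\le(1-j/g)^2$. By induction on $t$, as long
as $|x_t|>m$,
\[
\E\bigl[(k_t)_{2j}\one_{t<T}\bigm|\text{skeleton}\bigr]
\le(n)_{2j}\,\lambda_t^2 .
\]
Also $(k)_j^2\le2^j(k)_{2j}$ for $k\ge3j$, and $(n)_{2j}\le(n)_j^2$. Hence
the irregular steps contribute at most $2^jF_m(v)$ in total. Thus
\[
\E(N_T-N_0)^2\le\frac{j^2}n+2^jF_m(v).
\]
By Lemmas~\ref{l:growth} and~\ref{l:skelvar}, the right side of
\eqref{eq:split} tends to $0$ uniformly in $v$.
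\end{proof}

\section{Proof of the second key theorem}

\begin{theorem}\label{t:two}
Let $n_0\ge2$, and let all vertices of rank greater than $n_0$ be regular.
Then the following hold.
\begin{enumerate}
\item For every character $\chi$ of degree $j$ and all $|v|\ge n\ge j$,
\[
\E^v\bigl(\chi(X_n)-\chi(v)\bigr)^2\le\frac An\bigl(1-\chi(v)^2\bigr),
\qquad A=\max(n_0,j+1).
\]
\item If $r=1$, then for every vertex $u$ there is $c_u>0$ such that, for
all $|v|\ge n\ge|u|$ and $t>0$,
\[
\PP^v\Bigl(\max_{n\le m\le|v|}|K(u,X_m)-K(u,v)|>t\Bigr)\le2e^{-c_unt^2}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
1) Put $S_n(v)=\E^v\chi(X_n)^2$ and $V_n(v)=S_n(v)-\chi(v)^2$. We use
induction on $|v|$, for all $n$ at once. The claim is trivial if $n\le A$ or
$n=|v|$, so let $A<n<|v|$. If $v$ is simple, then $V_n$ and $\chi$ take the
same values at $v$ and at its lower cover. So let $v$ be the reflection of
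$c$, and put $g=|v|-1\ge n$.

Consider a vertex $y\in\Gamma_{n-1}$. Each $c'\in y^-$ has a second upper
cover, which shares an upper cover with $y$. That common cover is regular
and not simple, so it is the reflection of $c'$. Hence $y^+$ consists of one
reflection for each $c'\in y^-$ and of $r$ simple vertices. The Plancherel
growth goes from $y$ to the reflection of $c'$ with probability
$\frac{n-1}nq(y,c')$, and to a simple vertex with total probability
$\frac1n$. By \eqref{eq:chi},
\[
(P\chi^2)(y)=\frac1n\chi(y)^2+\frac{n-1}n\Bigl(1-\frac j{n-1}\Bigr)^2
\sum_{c'}q(y,c')\chi(c')^2 .
\]
Now \eqref{eq:mix} gives
\[
S_n(v)=\Bigl(1-\frac ng\Bigr)S_n(c)+\frac1gS_{n-1}(c)
+\frac{(n-1-j)^2}{g(n-1)}S_{n-2}(c),
\]
where the first term is absent if $n=g$. Subtracting
$\chi(v)^2=(1-j/g)^2\chi(c)^2$, we get
\begin{align*}
V_n(v)={}&\Bigl(1-\frac ng\Bigr)V_n(c)+\frac1gV_{n-1}(c)
+\frac{(n-1-j)^2}{g(n-1)}V_{n-2}(c)\\
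&+\frac{j^2}g\Bigl(\frac1{n-1}-\frac1g\Bigr)\chi(c)^2 .
\end{align*}
Since $0<n-1-j\le n-2$, the induction hypothesis bounds the first line by
\[
A\bigl(1-\chi(c)^2\bigr)
\Bigl(\frac1n-\frac1g+\frac1{g(n-1)}+\frac{n-2}{g(n-1)}\Bigr)
=\frac An\bigl(1-\chi(c)^2\bigr).
\]
Since $\frac j{n-1}\le\frac{j+1}n\le\frac An$, the second line is at most
\[
\frac An\cdot\frac jg\,\chi(c)^2\le\frac An\bigl(\chi(c)^2-\chi(v)^2\bigr).
\]
Adding the two bounds completes the induction.

2) For $r=1$ the level $\Gamma_1$ is a single vertex, so every nonzero
character has degree at least $2$. The function $s$ is bounded. By
Corollary~\ref{c:lip} and Proposition~\ref{p:char}, the reverse martingale
$K(u,X_m)$ satisfies $|K(u,X_m)-K(u,X_{m-1})|\le C_u/m$ for $m>|u|$. Since
$\sum_{m>n}m^{-2}\le1/n$, the maximal Azuma--Hoeffding inequality gives the
claim with $c_u=1/(2C_u^2)$.
\end{proof}

\section{Completion of the proof of ergodicity}\label{sec:end}

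\begin{theorem}\label{t:erg}
Let $r\ge1$, and let $\Gamma$ be an $r$-differential graph with
$s(n)=o(n)$. Then all measures in the Martin boundary of $\Gamma$ are
ergodic.
\end{theorem}

\begin{proof}
Let $\mu=\lim\PP^{v_i}$, and let $\chi$ be a character. For fixed $n$ we
have $\chi(v_i)=\E^{v_i}\chi(X_n)\to\mu(\chi)$. So Theorem~\ref{t:one} gives
$\E_\mu|\chi(X_n)-\mu(\chi)|\to0$. Suppose that
$\mu=\theta\mu'+(1-\theta)\mu''$ with central $\mu',\mu''$ and
$0<\theta<1$. Then
\[
|\mu'(\chi)-\mu(\chi)|\le\E_{\mu'}|\chi(X_n)-\mu(\chi)|
\le\theta^{-1}\E_\mu|\chi(X_n)-\mu(\chi)|\to0 .
\]
Hence $\mu'(\chi)=\mu(\chi)$ for all $\chi$, and so $\mu'=\mu$.
\end{proof}

\begin{Col}\label{c:rate}
Let $\Gamma$ have finitely many irregular vertices, and let $u\in\Gamma$.
Then there is a constant $C_u$ such that, for all $\mu$ in the Martin
boundary and all $n>|u|$,
\[
\E_\mu\bigl(K(u,X_n)-\varphi_\mu(u)\bigr)^2\le C_u/n .
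\]
If $r=1$, then also
$\mu\bigl(\sup_{m\ge n}|K(u,X_m)-\varphi_\mu(u)|>t\bigr)\le2e^{-c_unt^2}$.
\end{Col}

\begin{proof}
Expand $K(u,\cdot)$ in characters and pass to the limit in
Theorem~\ref{t:two}. For the second bound, do this for a finite range of $m$
and then let the range grow.
\end{proof}

We return to $\YF$. Let $w$ be a word, either finite or infinite to the
left. The \emph{position} of a two in $w$ is one more than the digit sum to
its right. Put $\pi(w)=\prod(1-1/g)$, the product being over the positions
$g>1$ of the twos. Let $h'(v,w)$ be the digit sum of the longest common
suffix of $v$ and $w$.

By \cite[Theorem~3.2]{GK}, the Martin boundary of $\YF$ consists of the
Plancherel measure and the measures $\mu_{w,\beta}$, where $w$ is infinite,
$\pi(w)>0$ and $0<\beta\le1$. All of them are distinct, and
$\mu_{w_i,\beta_i}\to\mu_{w,\beta}$ if and only if $w_i\to w$ digitwise and
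$\beta_i\pi(w_i)\to\beta\pi(w)$. The measure $\mu_{w,1}$ is the limit of
$\PP^v$ along the finite suffixes $v$ of $w$. The two key theorems of
\cite{E} say that $h'(X_n,w)\to\infty$ and $\pi(X_n)\to\beta\pi(w)$ in
$\mu_{w,\beta}$-probability.

\begin{Col}\label{c:YF}
Let $\pi(w)>0$, $\beta\in(0,1]$, $l\ge0$ and $\delta>0$. Then there are
$C,c>0$ such that, for all $n$,
\[
\mu_{w,\beta}\bigl(\exists\,m\ge n:\ h'(X_m,w)<l\ \text{ or }\
|\pi(X_m)-\beta\pi(w)|\ge\delta\bigr)\le Ce^{-cn}.
\]
\end{Col}

\begin{proof}
Put $\mu=\mu_{w,\beta}$. Call a vertex $v$ bad if $h'(v,w)<l$ or
$|\pi(v)-\beta\pi(w)|\ge\delta$. The measures $\PP^v$ and
$\mu_{1^\infty v,1}$ agree up to level $|v|$. By the convergence criterion
above, no sequence of bad vertices with $|v_i|\to\infty$ has
$\PP^{v_i}\to\mu$. Hence there are a finite set $S$ of vertices and $t>0$
such that every bad $v$ of large rank has $|K(u,v)-\varphi_\mu(u)|>t$ for
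some $u\in S$. Now apply Corollary~\ref{c:rate}.
\end{proof}

\begin{Rem}
The order $1/n$ in Corollary~\ref{c:rate} is attained by every
$\mu_{w,\beta}$ with $\beta<1$. By \cite[Proposition~4.5 and \S7]{GK}, $X_n$
is sampled as follows. Take a binomial variable $\kappa$ with parameters
$n,\beta$, draw a vertex of rank $\kappa$ from $\mu_{w,1}$, and run the
Plancherel growth up to level $n$. Proposition~\ref{p:char} gives
$\E[\chi(X_n)\mid\kappa]=\mu_{w,1}(\chi)\,(\kappa)_j/(n)_j$. Therefore
\[
\Var\chi(X_n)\ge\mu_{w,1}(\chi)^2\,\Var\frac{(\kappa)_j}{(n)_j}
\sim\mu_{w,1}(\chi)^2\,\frac{j^2\beta^{2j-1}(1-\beta)}n .
\]
All characters have mean zero under the Plancherel measure, and $\mu_{w,1}$
is a different measure. So $\mu_{w,1}(\chi)\ne0$ for some $\chi$.
\end{Rem}

\section{Sharpness of the condition}

\begin{theorem}\label{t:sharp}
Let $r\ge16$, and let $f\ge0$ be nondecreasing with $\limsup f(n)/n>0$. Then
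there is an $r$-differential graph with $s(n)\le f(n)$ for all $n$ whose
Martin boundary contains a non-ergodic measure.
\end{theorem}

We build large triangular pieces of the Pascal graph into $\Gamma$. A path
descending from a suitable vertex of such a piece will have comparable
chances of hitting either side, and a character will take different values
on the two sides. The use of projective planes to build levels of a
differential graph comes from Stanley and Zanello \cite{SZ}. Local
modifications of Wagner's construction appear in \cite{Le,SZ,DDSWY}.

\begin{proof}
\textbf{Step 1: adding a level.} Suppose that $\Gamma$ is built up to level
$n$ and that the differential axioms hold below that level. For each
$c\in\Gamma_{n-1}$ choose a family of \emph{lines}. These are subsets of
$c^+$ of size at least $2$ such that any two elements of $c^+$ lie on
exactly one of them. For each line create a vertex of rank $n+1$ that covers
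exactly the points of that line. The \emph{excess} of $v\in\Gamma_n$ is
\[
\operatorname{ex}(v)=\sum_{c\in v^-}
\bigl(\#\{\text{lines in }c^+\text{ through }v\}-1\bigr).
\]
If all excesses are at most $r$, give each $v$ a further
$r-\operatorname{ex}(v)$ simple upper covers. The axioms then hold at level
$n$. Unless stated otherwise we take the single line $c^+$, which produces
the reflection of $c$ and adds nothing to the excesses.

Fix a prime $Q$ with $Q^2\ge2r$ and $2Q+2\le r$. One can take $Q=7$ for
$r\le24$ and $Q=11$ for $25\le r\le60$, and use Bertrand's postulate for
larger $r$. Suppose that $|c^+|\le2r+1$ and that two or three elements of
$c^+$ are marked. To \emph{split} $c$, embed $c^+$ in the projective plane
of order $Q$, with the marked elements on the line at infinity and the
others off it. As lines take all pairs of marked elements, and those traces
on $c^+$ of the other projective lines that have at least two points. Each
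element lies on at most $Q+2$ lines. So splitting $c$ adds at most
$Q+1\le r/2$ to the excess of each element of $c^+$.

\smallskip
\textbf{Step 2: the graph.} Choose $\gamma\in(0,1]$ and large integers $N_i$
with $N_{i+1}\ge2N_i$ and $f(N_i)\ge\gamma N_i$. Put $\delta=\gamma/54$. The
graph will contain a path $o_0=\varepsilon,o_1,o_2,\dots$ in which every
vertex after the root is simple.

For each $N=N_i$ put $t=\lfloor\delta N\rfloor$. The graph will contain
\emph{nodes} $(a,b)$ of rank $N+a+b$, where $a,b\ge0$ and $a+b\le27t$. We
take $(0,0)=o_N$, and no other node lies on the path $(o_n)$. For $a,b\ge1$
the node $(a,b)$ covers exactly $(a-1,b)$ and $(a,b-1)$. On the two axes
each node is a simple cover of the previous one, except inside
\emph{boosters}. A booster consists of four consecutive nodes
$y_0,y_1,y_2,y_3$ of an axis and a new auxiliary vertex $c$, such that
\begin{itemize}
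\item $y_1$ and $c$ are simple covers of $y_0$;
\item $y_2$ covers exactly $y_1$ and $c$;
\item $y_3$ is the reflection of $c$.
\end{itemize}
We put $t$ consecutive boosters between $(0,0)$ and $z_1=(3t,0)$, and $t$
consecutive boosters between $(0,3t)$ and $z_2=(0,6t)$.

To realize this, split exactly the nodes $(a,b)$ with $a+b\le27t-2$. Mark
$(a+1,b)$, $(a,b+1)$ and the auxiliary vertex covering $(a,b)$, if there is
one. A node has at most $r+1$ lower covers, so the splitting is possible.
The marked pairs supply all the required vertices with two lower covers.

We check the excesses. An auxiliary vertex covers only a node, so it is not
a lower cover of any $y_3$. Hence the only node that covers an auxiliary
vertex is its own $y_2$. It follows that an axis node covers at most one
node. So the only nodes that can cover $(a,b)$ are $(a+1,b)$ and $(a,b+1)$.
A vertex that is not a node can be covered only by axis nodes, and each
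level has at most two of those. Thus every set $c^+$ contains at most two
nodes. The lower covers of a non-simple vertex lie in a single set $c^+$, so
every vertex covers at most two nodes and has excess at most $r$. Axis nodes
and the vertices $o_n$ cover at most one node. They therefore have at least
$r/2\ge8$ simple covers, and the construction needs at most four.

Irregular vertices occur only at ranks in the intervals
$(N_i,N_i+\gamma N_i/2]$. So $s(n)=0$ for $n\le N_1$, and
$s(n)\le\gamma N_i\le f(n)$ for $N_i<n\le N_{i+1}$.

\smallskip
\textbf{Step 3: the two sides.} Let $\chi$ be a character of degree $1$ with
$\chi(o_1)=1$; one exists because $r\ge2$. Then $\chi(o_N)=d(o_N)=1$. In a
booster, with $g=|y_0|+2$, Proposition~\ref{p:refl} gives
\[
d(y_1)=d(y_0),\quad d(y_2)=2d(y_0),\quad d(y_3)=rg\,d(y_0),\quad
\chi(y_3)=\Bigl(1-\frac1g\Bigr)\chi(y_0).
\]
The values of $g$ are $N+3k+2$ on the first axis and $N+3t+3k+2$ on the
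second, where $0\le k<t$. Hence $1\le d(z_2)/d(z_1)\le2^t$. As
$N\to\infty$,
\begin{equation}\label{eq:sides}
\chi(z_1)\to\Bigl(\frac1{1+3\delta}\Bigr)^{1/3},\qquad
\chi(z_2)\to\Bigl(\frac{1+3\delta}{1+6\delta}\Bigr)^{1/3}.
\end{equation}
These limits differ, since $(1+3\delta)^2>1+6\delta$.

\smallskip
\textbf{Step 4: balancing the sides.} Let $v=(a,b)$ with $a+b=27t$ and
$4t\le a\le20t$. Let $Z$ be the first axis node on a path descending from
$v$ to $\varepsilon$. The numbers of such paths with $Z=(m,0)$,
$1\le m\le a$, and with $Z=(0,m)$, $1\le m\le b$, are
\[
\alpha_m=d((m,0))\binom{a-m+b-1}{b-1},\qquad
\alpha'_m=d((0,m))\binom{b-m+a-1}{a-1}.
\]
When $m$ increases by $1$, the first binomial coefficient is multiplied by
$\frac{a-m}{a-m+b-1}$. This factor is at most $26/27$, and for $m<3t$ it is
at least $1/27$. Also $d((m,0))=d(z_1)$ for $m\ge3t$, while
$d((m,0))\le2N^{-(3t-m)/6}d(z_1)$ for $m<3t$. The same estimates hold on the
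second axis, with $6t$ and $z_2$ in place of $3t$ and $z_1$. Summing
geometric series, we get for large $N$
\begin{equation}\label{eq:dom}
\sum_m\alpha_m\le28\,\alpha_{3t},\qquad
\sum_m\alpha'_m\le28\,\alpha'_{6t}.
\end{equation}
Put
\[
R(a)=\frac{\alpha_{3t}}{\alpha'_{6t}}
=\frac{d(z_1)}{d(z_2)}\binom{24t-1}{a-3t}\Big/\binom{21t-1}{a-1}.
\]
The ratio $\binom{21t-1}k/\binom{21t-1}{k-1}=(21t-k)/k$ is at least $4$ for
$k\le4t$, and at least $2$ for $k\le7t$. Moreover
$\binom{24t-1}t\le2^t\binom{21t-1}t$. Therefore
\[
R(4t)\le2^t\,4^{1-3t}<1,\qquad
R(20t)\ge2^{-t}\binom{21t-1}{7t-1}\Big/\binom{21t-1}t\ge2^{5t-1}>1 .
\]
For $4t\le a<20t$ we have
\[
\frac{R(a+1)}{R(a)}=\frac{b-1}{a-3t+1}\cdot\frac a{b-6t}\le27^2 .
\]
So we can choose $a$ with $1\le R(a)\le27^2$. Call the corresponding vertex
$v_i$. By \eqref{eq:dom}, each of the events $Z=z_1$ and $Z=z_2$ has
$\PP^{v_i}$-probability at least $c_0=1/(28(1+27^2))$.

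\smallskip
\textbf{Step 5: the limit.} For $1\le n\le N_i$ we have
$\E^{v_i}[\chi(X_n)\mid Z]=\chi(Z)$. By \eqref{eq:sides}, for large $i$,
\[
\Var^{v_i}\chi(X_n)\ge\Var^{v_i}\chi(Z)
\ge c_0^2\bigl(\chi(z_1)-\chi(z_2)\bigr)^2\ge c_1>0,
\]
where $c_1$ does not depend on $i$ or $n$. Let $\mu$ be a limit point of the
measures $\PP^{v_i}$. It lies in the Martin boundary, and
$\Var_\mu\chi(X_n)\ge c_1$ for all $n\ge1$. The bounded reverse martingale
$\chi(X_n)$ converges almost surely, and its limit $\chi_\infty$ has
positive variance. Condition $\mu$ on the tail event
$\{\chi_\infty>\mu(\chi)\}$ and on its complement. This gives two central
measures with different means of $\chi$, and $\mu$ is a nontrivial convex
combination of them. Hence $\mu$ is not ergodic.
\end{proof}

\end{document}
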